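\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\imi}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\hyb}{\mathrm{hyb}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Optimal estimates for canonical measures]{Variations of canonical measures on hybrid curves:\\ optimal estimates in all genera}
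\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amini and Nicolussi proved that canonical measures vary weakly continuously over the moduli space of hybrid curves of genus $g$. We strengthen this to estimates in total variation and in uniform norm, with the optimal rate and the optimal dependence on the genus.

If a Riemann surface, or a hybrid curve, is pinched along layers whose scales are separated by a factor $\eps$, then its canonical measure changes by $O(\min\{g^2\eps,\,g\sqrt\eps\})$ in total variation, and its density changes by $O(\min\{1,\,g\eps\})$. The constants are absolute, and both orders are attained for every $g\ge2$ and every small $\eps$. We also give an optimal approximation by hybrid curves for arbitrary Riemann surfaces, with no separation of scales.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

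This paper is about the speed at which \emph{canonical measures} approach their \emph{hybrid limits}. The canonical, or Arakelov--Bergman, measure of a compact Riemann surface $S$ of genus $g$ is
\[
\mu_S=\frac\imi2\sum_{j=1}^g\omega_j\wedge\bar\omega_j ,
\]
where the holomorphic one-forms $\omega_j$ are orthonormal for $\frac\imi2\int_S\omega\wedge\bar\eta$.

Amini and Nicolussi compactified the moduli space $\mathscr M_g$ by a space $\mathscr M_g^\hyb$ of hybrid curves, and gave each hybrid curve a canonical measure. Their main theorem \cite[Theorem~1.2]{AN} says that the fiberwise integral of a continuous function on the universal curve is continuous on $\mathscr M^\hyb_g$. This identifies the limits in a fixed genus. It concerns the weak topology and carries no rate, which leaves the following question.

\begin{question}
Suppose that a Riemann surface is close to a hybrid curve. How close are the two canonical measures in total variation and pointwise? How does the answer depend on the genus?
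\end{question}

We answer it up to absolute constants, on all strata of $\mathscr M_g^\hyb$.

\subsection{Hybrid curves and layered pinchings}\label{ss:pinching}
A \emph{hybrid curve} $Y$ of genus $g\ge2$ is obtained from a stable curve by replacing each node $e$ by an interval of length $\ell_e$. It comes with an ordered partition $\pi=(\pi_1,\dots,\pi_r)$ of the edges of the dual graph into \emph{layers}, and the lengths matter only up to one factor per layer. Smooth surfaces are the hybrid curves without edges.

The canonical measure $\mu_Y$ has mass $g$. On each Riemann surface component it is the canonical measure of that component. On the interval of $e\in\pi_j$ it is uniform of mass $\mu_\pi(e)$. This is the Foster coefficient of $e$ (see Section~\ref{ss:foster}) in the \emph{graded minor} obtained by deleting $\pi_1,\dots,\pi_{j-1}$ and contracting $\pi_{j+1},\dots,\pi_r$.

Puncture the components of $Y$ at the ends of the intervals, and give them the complete hyperbolic metric. Call a simple closed geodesic $\gamma$ \emph{short} if its length $l_\gamma$ is at most $1/2$. By the collar theorem, it is the middle circle of an embedded conformal cylinder
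\[
A_\gamma\simeq\R/\Z\times[0,\ell_\gamma],\qquad \ell_\gamma=\frac{\pi}{l_\gamma}-3,
\]
and these cylinders are disjoint. Densities will be taken with respect to the measure $m$ on $Y$ which is the sum of the hyperbolic area and of the uniform probability measures on all the flat cylinders $A_\gamma$ and all the intervals. Its mass lies between $g$ and $16g$.

\begin{defi}\label{def:pinching}
A \emph{layered pinching} of $Y$ consists of an ordered partition of each layer of $Y$, together with a set $E$ of short geodesics and an ordered partition of $E$. It is \emph{$\eps$-separated} if
\begin{itemize}
\item[(i)] $\ell_f\le\eps\ell_e$ whenever, in one of these ordered partitions, $f$ lies in the part following that of $e$;
\item[(ii)] $1\le\eps\ell_e$ for all $e\in E$;
\item[(iii)] $\ell_f\le\eps\ell_e$ for all $e\in E$ and all short geodesics $f\notin E$.
\end{itemize}
\end{defi}

A layered pinching produces a hybrid curve $X$. Cut $Y$ along each $e\in E$. Prolong both halves of $A_e$ to half-infinite cylinders, add their points at infinity, and join these two points by an interval of length $\ell_e$. The layers of $X$ are the refined layers of $Y$, followed by the parts of $E$. This is the way in which strata of $\mathscr M_g^\hyb$ degenerate to one another, and $\eps$ measures the distance from $Y$ to $X$.

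The complement in $Y$ of the pinched geodesics is a subset of $X$. We restrict $\mu_X$ to this subset, and we spread the mass of each new interval $e\in E$ uniformly over the flat cylinder $A_e$. The resulting measure $\nu$ on $Y$ is the \emph{transplant} of $\mu_X$.

\subsection{The optimal modulus of continuity}
Write $\|\cdot\|$ for the total variation norm. Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. For every hybrid curve $Y$ of genus $g\ge2$, every $0<\eps\le1/2$ and every $\eps$-separated layered pinching of $Y$,
\begin{align}
\|\mu_Y-\nu\|&\le C\min\{g^2\eps,\ g\sqrt\eps\},\label{eq:mainTV}\\
|\mu_Y-\nu|&\le C\min\{1,\ g\eps\}\,m.\label{eq:mainpt}
\end{align}
\end{thm}

\begin{thm}\label{thm:sharp}
There are absolute constants $c,\eps_0>0$ such that, for every $g\ge2$ and every $0<\eps\le\eps_0$, each of \eqref{eq:mainTV} and \eqref{eq:mainpt} fails with $c$ in place of $C$ for some smooth surface $Y$ of genus $g$ and some $\eps$-separated pinching with one layer.
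\end{thm}

Thus the probability measures $\mu_Y/g$ converge at the rate $\eps$ in each fixed genus. Uniformly over all genera they converge at the rate $\sqrt\eps$, and no faster. The number of layers plays no role. Moving $X$ inside its stratum with distortion $K$ changes $\mu_X/g$ by at most $4(\sqrt K-1)$, by Proposition~\ref{prop:stratum}. So the comparison with a fixed hybrid curve is also uniform in the genus.

\subsection{Surfaces without separation of scales}
In large genus, the lengths of the short geodesics need not have any gap. Theorem~\ref{thm:main} comes from an inequality which assumes no gap and applies to arbitrary conformal cylinders (Theorem~\ref{thm:cyl}). That inequality also shows that \emph{every} Riemann surface is close in measure to a hybrid curve whose layers and components each have a bounded range of scales.

\begin{thm}\label{thm:all}
For every compact Riemann surface $S$ of genus $g\ge2$ and every $\Lambda\ge2$, there is a layered pinching such that $\ell_e\le\Lambda\ell_f$ for $e,f$ in the same layer, $\ell_\gamma\le\Lambda$ for every unpinched short geodesic $\gamma$, and
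\[
\frac1g\,\|\mu_S-\nu\|\le\frac{C}{\log\Lambda},
\]
with $C$ absolute. For every $\Lambda$, the bound is optimal up to the value of $C$.
\end{thm}

\subsection{Hybrid \'etale charts}
Let $\mathcal S^\hyb\to B^\hyb$ be the universal family over a hybrid \'etale chart \cite[Section~4]{AN}, and fix $\bt\in B^\hyb$. For $\bs$ near $\bt$, pinch the fiber over $\bs$ according to the layering of $\bt$, using the plumbing cylinders of the chart in place of hyperbolic collars. Let $\nu_\bs$ be the transplant, and let $\eps(\bs)\geq 0$ be the least number satisfying (i) and (ii) of Definition~\ref{def:pinching}.

\begin{cor}\label{cor:chart}
As $\bs\to\bt$, we have $\eps(\bs)\to0$ and $\|\mu_\bs-\nu_\bs\|=O(\eps(\bs))$, and $\nu_\bs\to\mu_\bt$ weakly. In particular, \cite[Theorem~1.2]{AN} follows.
\end{cor}

\subsection{Notes and references to related work}
The canonical measure of a metric graph is due to Zhang \cite{Zha}. Weak convergence in one-parameter families was proved independently of \cite{AN} by Shivaprasad \cite{Shi}, and de Jong \cite{dJ} found the limiting masses at the nodes. The idea of comparing a surface with a moving hybrid curve appears in \cite{AN2}, for Green functions.

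Near a fixed stable curve, holomorphic forms have expansions in the plumbing parameters \cite{Fay,Yam,HN}. For a single node these already exhibit corrections of order $1/|\log|t||$; see \cite{Wen}. Their error terms depend on the curve. Buser, Makover, Muetzel and Silhol \cite{BMMS} give effective estimates for harmonic forms and period matrices when one geodesic is short. Their constants are absolute if the geodesic separates, and depend on the genus and on the geometry otherwise. Our capped surface is their grafting limit, and we use Fourier series and cut-offs on cylinders as they do.

The square root in \eqref{eq:mainTV} comes from an eigenvalue bound of order $1/k^2$. Its proof adapts the spectral embedding argument of Lyons and Oveis Gharan \cite{LOG}. Gross, Lachman and Nachmias \cite{GLN} combined that argument with extremal length and a flattening of the collars to bound small Laplace eigenvalues, and we use the same two tools. Background on electrical networks can be found in \cite{LP}. Our proofs use neither asymptotic Hodge theory nor the continuity theorem of \cite{AN}.

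\subsection{Organization of the paper}
Section~\ref{sec:prel} gathers elementary facts. Section~\ref{sec:trop} treats metric graphs, and Section~\ref{sec:cyl} treats Riemann surfaces with arbitrary cylinders. The upper bounds stated above are deduced in Section~\ref{sec:proof}, and the lower bounds in Section~\ref{sec:sharp}.

\subsection{Basic notation}
We write $a\lesssim b$ if $a\le Cb$ with $C$ absolute, and $a\asymp b$ if also $b\lesssim a$. We put
\[
\Phi(x)=\min\{x,\sqrt x\},
\]
so that the right side of \eqref{eq:mainTV} is $C\Phi(g^2\eps)$. On a cylinder $\R/\Z\times[0,\ell]$, the coordinate is $w=\theta+\imi y$, the flat area is $dA$, and $d=\min\{y,\ell-y\}$ is the distance to the boundary. Graphs are finite and arbitrarily oriented, and may have loops and parallel edges. In Sections~\ref{sec:prel}--\ref{sec:cyl}, graphs and surfaces may be disconnected.

\section{Preliminaries}\label{sec:prel}

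Canonical measures of graphs and of surfaces are both diagonals of orthogonal projections. This section records the consequences of this description that we need.

\subsection{Foster coefficients}\label{ss:foster}
Let $G=(V,E)$ be a graph with lengths $\ell_e>0$. Its cycle space $Z=H_1(G,\R)\subseteq\R^E$ has dimension $h=h(G)$ and carries the form $M(a)=\sum_e\ell_ea_e^2$. For a quadratic form $Q\ge0$ on $Z$, set
\begin{equation}\label{eq:foster}
\mu^Q(e)=\ell_e\max\bigl\{a_e^2 : M(a)+Q(a)\le1\bigr\}=\ell_e\sum_{i=1}^h(a^i_e)^2,
\end{equation}
where $a^1,\dots,a^h$ is any basis of $Z$ orthonormal for $M+Q$. For $Q=0$ this is the \emph{Foster coefficient} $\mu_G(e)\in[0,1]$, see \cite[Theorem~5.1]{AN}. These coefficients add up to $h$. So do the $\mu_\pi(e)$ for any layering $\pi$, because $h(G)=h(G/E'')+h(G-E')$ whenever $E=E'\sqcup E''$.

By \eqref{eq:foster}, $\mu^Q(e)$ decreases as $Q$ increases. The same formula shows that deleting other edges lowers $\mu_G(e)$ and contracting them raises it (Rayleigh monotonicity). If $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of $Q$ relative to $M$, we define the \emph{defect}
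\begin{equation}\label{eq:defect}
\delta(Q)=\sum_e\bigl(\mu_G(e)-\mu^Q(e)\bigr)=\sum_iQ(a^i)=\sum_k\frac{\lambda_k}{1+\lambda_k}.
\end{equation}

\subsection{Spaces of one-forms}
For a complex one-form $\omega$, let $|\omega|^2$ be the measure $\frac12\omega\wedge\star\bar\omega$, and let $\|\omega\|^2$ be its mass. The \emph{energy} of a real form is $\cE(\alpha)=\int\alpha\wedge\star\alpha=2\|\alpha\|^2$.

For a finite-dimensional space $\cH$ of $L^2$ forms, put $\mu_\cH=\sum_i|\omega_i|^2$, summed over an orthonormal basis. If $\Pi_\cH$ is the orthogonal projection, then $\int f\,d\mu_\cH=\operatorname{tr}(f\Pi_\cH)$ for bounded $f$. If $\cH$ consists of holomorphic forms, the density of $\mu_\cH$ at a point is the largest density there of $|\omega|^2$, over unit vectors $\omega\in\cH$. We write $\|\cdot\|_1$ for the trace norm.

\begin{lem}\label{lem:angles}
Two spaces $\cH,\cH'$ of the same finite dimension have orthonormal bases $(\omega_i)$ and $(\eta_i)$ with $\sum_i\|\omega_i-\eta_i\|\le\sqrt2\,\|(1-\Pi_{\cH'})\Pi_\cH\|_1$.
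\end{lem}

\begin{proof}
The singular value decomposition gives orthonormal bases with $\Pi_{\cH'}\omega_i=c_i\eta_i$ and $0\le c_i\le1$. The vectors $(1-\Pi_{\cH'})\omega_i$ are orthogonal, so the trace norm is $\sum_i(1-c_i^2)^{1/2}$. Finally, $\|\omega_i-\eta_i\|^2=2-2c_i\le2(1-c_i^2)$.
\end{proof}

\begin{lem}\label{lem:fourier}
Let $\omega=(a+\psi)\,dw$ be holomorphic on $\R/\Z\times[-\frac12,\ell+\frac12]$, where $a$ is its period. Let $b$ be the norm of $\omega$ on $\{y\le0\}\cup\{y\ge\ell\}$. Then $|a|\le b$, the mass of $|\omega|^2$ on $\{0\le y\le\ell\}$ is at least $\ell|a|^2$, and
\[
|\psi|\lesssim b\,\ee^{-2\pi d}\qquad\text{for }0\le y\le\ell .
\]
For a square-integrable holomorphic form on $\R/\Z\times[-\frac12,\infty)$, we have $a=0$ and the same bound holds with $d=y$.
\end{lem}

\begin{proof}
Write $\psi=\sum_{n\ne0}c_n\ee^{2\pi\imi nw}$. The Fourier modes are orthogonal on every horizontal circle, which gives the claims on $a$. For $n>0$, integration over $\{y\le0\}$ gives $|c_n|^2(\ee^{2\pi n}-1)/(4\pi n)\le b^2$. Hence the positive modes contribute $O(b\,\ee^{-2\pi y})$. The negative modes are treated from the other end. On a half-infinite cylinder, only the positive modes are square-integrable.
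\end{proof}

\subsection{Variation inside a stratum}

\begin{prop}\label{prop:stratum}
Let $X,X'$ be hybrid curves of genus $g$ with the same layered graph. Let $f\colon X\to X'$ be affine on each interval, with slope in $[1/K,K]$, and a $K$-quasiconformal diffeomorphism on each component. Then $\|f^*\mu_{X'}-\mu_X\|\le4g(\sqrt K-1)$.
\end{prop}

\begin{proof}
Let $T$ be a positive operator on a Hilbert space with spectrum in $[K^{-1/2},K^{1/2}]$. For a closed subspace $\mathcal L$, we have the operator norm bound
\[
\|\Pi_{\mathcal L}-\Pi_{T\mathcal L}\|=\max\bigl\{\|(1-\Pi_{T\mathcal L})\Pi_{\mathcal L}\|,\ \|(1-\Pi_{\mathcal L})\Pi_{T\mathcal L}\|\bigr\}\le\max_\pm\|T^{\pm1}-1\|\le\sqrt K-1 .
\]
On a component of genus $g_v$, let $\mathcal Z\supseteq\mathcal B$ be the spaces of closed and of exact $L^2$ forms. The canonical measure is $\frac12\mu_{\mathcal Z\ominus\mathcal B}$. The pointwise norm pulled back by $f$ is $|T\omega|^2$, for a field of endomorphisms $T$ as above. So the pulled-back canonical measure is $\frac12\mu_{T\mathcal Z\ominus T\mathcal B}$. The two projections differ by an operator of rank at most $4g_v$ and norm at most $2(\sqrt K-1)$. The two measures therefore differ by at most $4g_v(\sqrt K-1)$.

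On a graded minor of genus $h_j$, the Foster coefficients form the diagonal of the Euclidean projection onto $\{(\sqrt{\ell_e}\,a_e)_e : a\in Z\}$. The same argument bounds their total change by $2h_j(\sqrt K-1)$. We conclude with $\sum g_v+\sum h_j=g$.
\end{proof}

\section{The estimate for tropical curves}\label{sec:trop}

In this section we compare the canonical measure of a metric graph with those of its graded minors. Given a layering $\pi=(\pi_1,\dots,\pi_r)$ of $E$, put
\[
q_j=\sum_{e\in\pi_1\cup\dots\cup\pi_j}\frac1{\ell_e},\qquad L_j=\sum_{e\in\pi_{j+1}\cup\dots\cup\pi_r}\ell_e,\qquad q=\sum_{e\in E}\frac1{\ell_e}.
\]

\begin{thm}\label{thm:trop}
For all lengths and all layerings,
\[
\sum_e|\mu_G(e)-\mu_\pi(e)|\lesssim\sum_{j<r}\Phi(q_jL_j),\qquad |\mu_G(e)-\mu_\pi(e)|\le\ell_eq_{j-1}+\frac{2L_j}{\ell_e}\quad(e\in\pi_j).
\]
Suppose that $\ell_f\le\eps\ell_e$ whenever $e\in\pi_j$ and $f\in\pi_{j+1}$, where $\eps\le1/2$. Then the two right sides are at most $\Phi(4|E|^2\eps)$ and $2|E|\eps$, respectively.
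\end{thm}

\subsection{Spectral lemma}
The main step is to bound the defect created when the vertices of a graph are replaced by spaces which resist the current. These spaces will be metric graphs here, and bordered Riemann surfaces in Section~\ref{sec:cyl}.

\begin{defi}\label{def:thick}
A \emph{thickening of $G$ of size $W$} consists of the following data.
\begin{itemize}
\item Compact connected spaces $P_v$, $v\in V$, and a Borel measure $\area$ of mass at most $W$ on $P=\bigsqcup P_v$.
\item For each edge $e$, points $e^-$ and $e^+$ in the spaces of its tail and of its head.
\item Continuous real functions $u_a$ on $P$, depending linearly on $a\in Z$.
\end{itemize}
We require that
\[
R_v(a):=\sum_{e^-\in P_v}a_eu_a(e^-)-\sum_{e^+\in P_v}a_eu_a(e^+)\ge0,
\]
and that for all $t_1<t_2$ in $u_a(P_v)$,
\begin{equation}\label{eq:cross}
(t_2-t_1)^2\le R_v(a)\,\area\bigl(P_v\cap\{t_1<u_a<t_2\}\bigr).
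\end{equation}
The quadratic form $R=\sum_vR_v$ is the \emph{resistance} of the thickening.
\end{defi}

\begin{lem}[Spectral lemma]\label{lem:spectral}
The eigenvalues of $R$ relative to $M$ satisfy $\lambda_k\le256\,qW/k^2$. If $0\le Q\le2R$, then
\[
\delta(Q)\lesssim\Phi(qW)\qquad\text{and}\qquad0\le\mu_G(e)-\mu^Q(e)\le2W/\ell_e\quad(e\in E).
\]
\end{lem}

We postpone the proof to Section~\ref{ss:spectralproof}.

\subsection{Two layers}\label{ss:two}
Let $E=E'\sqcup E''$, and put $q'=\sum_{E'}1/\ell_e$ and $L=\sum_{E''}\ell_f$. We thicken $G/E''$ by the components $P_v$ of the metric graph $(V,E'')$, with their length measure.

A cycle $a$ of $G/E''$ has a unique extension $\tilde a\in H_1(G,\R)$ orthogonal to $H_1(G-E',\R)$, and this extension minimizes $M$. By orthogonality, $\tilde a|_{E''}$ is the slope of a function $u_a$ which is affine on edges. Summation by parts shows that $R_v(a)=\int_{P_v}|u_a'|^2$. Then \eqref{eq:cross} is the Cauchy--Schwarz inequality along a path. We obtain a thickening of size $L$.

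For $e\in E'$, formula \eqref{eq:foster} shows that $\mu_G(e)$ is the coefficient $\mu^R(e)$ of $G/E''$. Counting total masses and applying Lemma~\ref{lem:spectral}, we get
\begin{equation}\label{eq:two}
\sum_{f\in E''}\bigl(\mu_G(f)-\mu_{G-E'}(f)\bigr)=\sum_{e\in E'}\bigl(\mu_{G/E''}(e)-\mu_G(e)\bigr)=\delta(R)\lesssim\Phi(q'L).
\end{equation}
All the summands are non-negative, and
\begin{equation}\label{eq:twopt}
\mu_{G/E''}(e)-\mu_G(e)\le2L/\ell_e,\qquad\mu_G(f)-\mu_{G-E'}(f)\le\ell_fq'.
\end{equation}
The first inequality is in Lemma~\ref{lem:spectral}. In the second, the left side equals $\ell_f\max\{\tilde a_f^2:M(\tilde a)\le1\}$. If $\tilde a_f\ne0$, choose $t$ strictly between the values of $u_a$ at the ends of $f$. The net flow of $\tilde a$ out of the vertex set $\{u_a<t\}$ is zero, and every edge of $E''$ in this cut carries it outwards. Hence $|\tilde a_f|\le\sum_{E'}|a_e|\le\sqrt{q'M(\tilde a)}$, as required.

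\subsection{Proof of Theorem~\ref{thm:trop}}
Put $E_j=\pi_1\cup\dots\cup\pi_j$, and let $e\in\pi_j$. By Rayleigh monotonicity, both $\mu_G(e)$ and $\mu_\pi(e)$ lie between $\mu_{G-E_{j-1}}(e)$ and $\mu_{G/(E\smallsetminus E_j)}(e)$. Therefore
\[
|\mu_G(e)-\mu_\pi(e)|\le\bigl(\mu_G(e)-\mu_{G-E_{j-1}}(e)\bigr)+\bigl(\mu_{G/(E\smallsetminus E_j)}(e)-\mu_G(e)\bigr).
\]
The two inequalities of the theorem follow from \eqref{eq:two} and \eqref{eq:twopt}, applied with $E'=E_{j-1}$ and with $E'=E_j$.

Assume now that the layers are separated. The bound $2|E|\eps$ is immediate. For $e\in\pi_i$ and $f\in\pi_k$ with $i<k$, we have $\ell_f/\ell_e\le\eps^{k-i}\le\eps\,2^{i+1-k}$. So $q_jL_j\le\eps\,\xi_j\zeta_j$, where
\[
\xi_j=\sum_{i\le j}2^{i-j}|\pi_i|,\qquad\zeta_j=\sum_{k>j}2^{j+1-k}|\pi_k| .
\]
Both sequences have sum at most $2|E|$. It follows that $\sum_j\sqrt{q_jL_j}\le2|E|\sqrt\eps$ and $\sum_jq_jL_j\le4|E|^2\eps$. \qed

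\subsection{Proof of the spectral lemma}\label{ss:spectralproof}
If $W=0$, then $R=0$ by \eqref{eq:cross}, so assume $W>0$. Since $a$ is a cycle, adding a constant to $u_a$ on $P_v$ does not change $R_v(a)$. We normalize $u_a$ to vanish at a fixed point of each $P_v$. Consider the measure
\[
\sigma=\frac{\area}{W}+\frac1{2q}\sum_e\frac{\delta_{e^-}+\delta_{e^+}}{\ell_e}
\]
on $P$, where $\delta_{e^\pm}$ are Dirac masses. Its mass is at most $2$. By Cauchy--Schwarz,
\[
R(a)^2\le M(a)\sum_e\frac{(u_a(e^-)-u_a(e^+))^2}{\ell_e}\le4q\,M(a)\,\|u_a\|_{L^2(\sigma)}^2 .
\]

Suppose $\lambda_k>0$, and let $Z_k$ be the span of the first $k$ eigenvectors. On $Z_k$ we have $M\le R/\lambda_k$, and so
\begin{equation}\label{eq:rayleigh}
R(a)\le\frac{4q}{\lambda_k}\|u_a\|^2_{L^2(\sigma)} .
\end{equation}
In particular, $a\mapsto u_a$ embeds $Z_k$ in $L^2(\sigma)$. Let $u_1,\dots,u_k$ be an orthonormal basis of the image. Since $\int\sum u_i^2\,d\sigma=k$, there is a point $x$ with $t^2:=\sum_iu_i(x)^2\ge k/2$.

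The function $u_a=t^{-1}\sum_iu_i(x)u_i$, with $t>0$, has norm one. It takes the values $t$ and $0$ on the component of $x$, hence also the value $t/2$. By Chebyshev's inequality, $\area\{u_a>t/2\}\le4W/t^2$. Now \eqref{eq:cross} and \eqref{eq:rayleigh} give
\[
\frac{t^2}4\le\frac{4q}{\lambda_k}\cdot\frac{4W}{t^2}.
\]
This proves that $\lambda_k\le256\,qW/k^2$. By \eqref{eq:defect},
\[
\delta(Q)\le\delta(2R)\le\sum_{k\geq 1}\min\{1,\,512\,qW/k^2\}\lesssim\Phi(qW).
\]

For the last claim we may assume that $e$ is not a bridge. Let $a\in Z$ minimize $M$ subject to $a_e=1$, so that $\mu_G(e)=\ell_e/M(a)$. Write $a$ as a positive combination of simple cycles, all following the direction of $a$. A term avoiding $e$ could be removed, which would lower $M$. So $a$ is a convex combination of simple cycles $z$.

For such a cycle, $R_v(z)$ is zero or a difference of two values of $u_z$ on $P_v$. Thus \eqref{eq:cross} gives $R_v(z)\le\area(P_v)$. By convexity, $R(a)\le W$. Since $M(a)\ge\ell_e$,
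\[
\mu_G(e)-\mu^Q(e)\le\frac{\ell_e}{M(a)}-\frac{\ell_e}{M(a)+2W}\le\frac{2W}{\ell_e}.
\]
This completes the proof. \qed

\section{The estimate for Riemann surfaces}\label{sec:cyl}

We now prove the conformal inequality from which our upper bounds are derived. Let $S$ be a compact Riemann surface. Fix disjoint conformal embeddings of $\R/\Z\times[-1,\ell_e+1]$ into $S$, with $\ell_e\ge2$, indexed by a finite non-empty set $E$. We use the following notation.
\begin{itemize}
\item $A_e=\{0\le y\le\ell_e\}$. Its \emph{core} is $\{y=\ell_e/2\}$, and its \emph{buffers} are the two adjacent cylinders of height one.
\item $P=\bigsqcup_vP_v$ is the complement of the interiors of the $A_e$, split into components.
\item $G$ is the dual graph. The edge $e$ runs from the component containing $\{y=0\}$ to the one containing $\{y=\ell_e\}$, and has length $\ell_e$.
\item $S^\circ$ is the complement of the cores in $S$, and $\widehat S\supset S^\circ$ is the compact surface obtained by prolonging the halves of the $A_e$, as in Section~\ref{ss:pinching}.
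\end{itemize}
For a layering $\pi$ of $E$, the transplant is
\[
\nu=\mu_{\widehat S}|_{S^\circ}+\sum_e\frac{\mu_\pi(e)}{\ell_e}\,dA|_{A_e}.
\]

Call $W\ge|E|$ \emph{admissible} if $P$ has a conformal metric, with Borel density and area at most $W$, in which every smooth Jordan curve in the interior of $P$ either bounds a disc in $P$ or has length at least one. A \emph{coordinate disc} is an open subset of $S^\circ$ with a conformal isomorphism $z$ onto the unit disc. Its center is the point $z=0$.

\begin{thm}\label{thm:cyl}
For every layering $\pi$ and every admissible $W$,
\[
\|\mu_S-\nu\|\lesssim\Phi(qW)+\sum_{j<r}\Phi(q_jL_j).
\]
If a coordinate disc has its center in $P$, then $|\mu_S-\nu|\lesssim q\,|dz|^2$ at the center. On $A_e$, for $e\in\pi_j$,
\[
|\mu_S-\nu|\lesssim q\,\ee^{-2\pi d}\,dA+\Bigl(\ell_eq_{j-1}+\frac{L_j+W}{\ell_e}\Bigr)\frac{dA}{\ell_e}.
\]
\end{thm}

We split the holomorphic forms on $S$ into two orthogonal spaces, and compare each with one part of $\nu$. Below, the \emph{periods} of a closed form are its integrals over the cores.

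\subsection{The resistance of the surface}
Let $a\in Z$. There is a harmonic function $u_a$ on $P$, constant on each boundary circle, such that $-\star du_a$ has integral $a_e$ over both boundary circles of $A_e$, oriented by $\theta$. Indeed, on $P_v$ the linear map from boundary values to outward fluxes has the constants as kernel. Its image is therefore the whole hyperplane of fluxes with sum zero. We normalize $u_a$ to vanish at a fixed point of each $P_v$.

Choose points $e^-\in\{y=0\}$ and $e^+\in\{y=\ell_e\}$. By Green's formula, the number $R_v(a)$ of Definition~\ref{def:thick} is the energy of $du_a$ on $P_v$.

\begin{lem}\label{lem:resistance}
These data form a thickening of $G$ of size $W$. For each $a\in Z$, there is a closed real $L^2$ form on $S$ with periods $a$ and energy at most $M(a)+2R(a)$.
\end{lem}

\begin{proof}
Use the metric given by admissibility. Let $t_1<t_2$ lie in $u_a(P_v)$. For almost every $t\in(t_1,t_2)$, the level set $\{u_a=t\}$ contains a smooth Jordan curve in the interior of $P_v$. If this curve bounded a disc in $P$, then $u_a$ would be constant on the disc, hence on $P_v$. So it has length at least one. The coarea formula and Cauchy--Schwarz now give \eqref{eq:cross}.

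On a buffer, write $-\star du_a=a_e\,d\theta+d\varphi$. Since $\partial_y\varphi=-\partial_\theta u_a$, we can choose $\varphi$ with mean zero on every horizontal circle. Let $\chi$ be affine in $y$, equal to $0$ on the side of $A_e$ and to $1$ on the other side. By Wirtinger's inequality,
\[
\cE(d(\chi\varphi))\le\Bigl(1+\frac1{2\pi}\Bigr)^2\cE(d\varphi)\le2\,\cE(d\varphi).
\]
Both $d\varphi$ and $d(\chi\varphi)$ are orthogonal to $d\theta$. The required form is $a_e\,d\theta$ on $A_e$, is $a_e\,d\theta+d(\chi\varphi)$ on the buffers, and is $-\star du_a$ elsewhere.
\end{proof}

Let $\alpha_a$ be the closed real form of least energy with periods $a$. It is harmonic and depends linearly on $a$. Define
\[
Q(a)=\cE(\alpha_a)-M(a).
\]
On any flat cylinder of circumference one, the energy of a closed form is at least the height times the square of the period. Together with Lemma~\ref{lem:resistance}, this gives
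\begin{equation}\label{eq:Q}
2\sum_ea_e^2\le\cE(\alpha_a|_P)\le Q(a)\le2R(a).
\end{equation}

By minimality, $\alpha_a$ is orthogonal to every closed form with zero periods. Apply this to the Poincar\'e dual forms of closed curves in $S^\circ$. It follows that $\star\alpha_a$ is exact on $S^\circ$, and in particular has zero periods. So
\[
\omega_a=\alpha_a+\imi\star\alpha_a
\]
is holomorphic with periods $a$, and $|\omega_a|^2=\alpha_a\wedge\star\alpha_a$.

Let $\cH_0$ be the space of holomorphic forms with zero periods, and let $\cH_1$ be the complex span of the $\omega_a$. For holomorphic $\eta$ we have $\langle\omega_a,\eta\rangle=2\langle\alpha_a,\eta\rangle$. Hence $\cH_1\perp\cH_0$ and $\langle\omega_a,\omega_b\rangle=2\langle\alpha_a,\alpha_b\rangle$. A basis $(a^i)$ of $Z$ orthonormal for $M+Q$ therefore gives an orthonormal basis $(\omega_{a^i})$ of $\cH_1$. By Stokes' formula, the periods of any holomorphic form lie in $Z\otimes\C$. We conclude that
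\[
\mu_S=\mu_{\cH_0}+\mu_{\cH_1}.
\]

\subsection{Comparison I: the Archimedean part}
Put $\tau=\sum_e\ee^{-\pi\ell_e}$.

\begin{prop}\label{prop:I}
We have $\|\mu_{\cH_0}-\mu_{\widehat S}|_{S^\circ}\|\lesssim\tau$. The difference of the two measures is $O(\tau)|dz|^2$ at the center of a coordinate disc, and $O(\tau\ee^{-2\pi d})\,dA$ on each $A_e$, with absolute constants.
\end{prop}

\begin{proof}
Let $\widehat\cH$ be the space of holomorphic forms on $\widehat S$. The total genus of $\widehat S$ is that of $S$ minus $h$, so $\dim\widehat\cH=\dim\cH_0$. We regard $\cH_0$ as a space of $L^2$ forms on $\widehat S$, extending by zero over the $2|E|$ discs which make up $\widehat S\smallsetminus S^\circ$.

A form $\omega\in\cH_0$ has a primitive $F_e=\sum_{n\ne0}f_{e,n}\ee^{2\pi\imi n(w-\imi\ell_e/2)}$ on $A_e$. Extend its values on the core harmonically to the two corresponding discs. The differentials of these extensions complete $\omega$ to a closed $L^2$ form $\omega'$ on $\widehat S$, and direct integration gives
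\[
\|\omega'-\omega\|^2=\sum_{e,n}2\pi|n|\,|f_{e,n}|^2,\qquad\|\omega\|^2\ge\sum_{e,n}2\pi|n|\sinh(2\pi|n|\ell_e)\,|f_{e,n}|^2 .
\]
So the operator $\omega\mapsto\omega'-\omega$ on $\cH_0$ has trace norm at most $\sum_{e,n}\sinh(2\pi|n|\ell_e)^{-1/2}\lesssim\tau$.

Take the Hodge decomposition $\omega'=\eta+\bar\eta'+d\varphi$, with $\eta,\eta'\in\widehat\cH$. The $(0,1)$-part of $\omega'$ has squared norm $\|\eta'\|^2+\frac12\|d\varphi\|^2$. It is also the $(0,1)$-part of $\omega'-\omega$. Therefore $\|\omega'-\eta\|\le\sqrt2\|\omega'-\omega\|$, and
\[
\|(1-\Pi_{\widehat\cH})\omega\|\le3\|\omega'-\omega\|.
\]
By the min-max principle and Lemma~\ref{lem:angles}, there are orthonormal bases $(\omega_i)$ of $\cH_0$ and $(\eta_i)$ of $\widehat\cH$ with $\sum_i\|\omega_i-\eta_i\|\lesssim\tau$. We have
\[
|\mu_{\cH_0}-\mu_{\widehat S}|\le\sum_i\bigl(|\omega_i|+|\eta_i|\bigr)\,|\omega_i-\eta_i| .
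\]
Integration gives the first claim. All these forms are holomorphic on $S^\circ$, so the mean value inequality gives the second.

On $A_e$, Lemma~\ref{lem:fourier} bounds every unit vector of $\cH_0$ or $\widehat\cH$ by $O(\ee^{-2\pi d})|dw|$. If $d\le(\ell_e-1)/2$, we bound $\omega_i-\eta_i$ by the mean value inequality on a flat disc of radius $1/2$, and the third claim follows. If $d>(\ell_e-1)/2$, each of the two densities is $O(\ee^{-4\pi d})=O(\tau\ee^{-2\pi d})$.
\end{proof}

\subsection{Comparison II: the non-Archimedean part}
Put
\[
\nu^Q=\sum_e\frac{\mu^Q(e)}{\ell_e}\,dA|_{A_e}.
\]

\begin{prop}\label{prop:II}
We have $\|\mu_{\cH_1}-\nu^Q\|\lesssim\mu_{\cH_1}(P)\le\delta(Q)$. Moreover, $\mu_{\cH_1}\lesssim q\,|dz|^2$ at the center of a coordinate disc, and $|\mu_{\cH_1}-\nu^Q|\lesssim q\,\ee^{-2\pi d}\,dA$ on each $A_e$.
\end{prop}

\begin{proof}
By \eqref{eq:Q} and \eqref{eq:defect}, $\mu_{\cH_1}(P)\le\sum_iQ(a^i)=\delta(Q)$. Let $B_e\subset P$ be the union of the two cylinders of height $1/2$ adjacent to $A_e$. Lemma~\ref{lem:fourier} gives
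\[
\bigl||\omega_a|^2-a_e^2\,dA\bigr|\lesssim\|\omega_a|_{B_e}\|^2\,\ee^{-2\pi d}\,dA\qquad\text{on }A_e .
\]
Summing over the basis $(a^i)$, we obtain
\begin{equation}\label{eq:IIcyl}
|\mu_{\cH_1}-\nu^Q|\lesssim\mu_{\cH_1}(B_e)\,\ee^{-2\pi d}\,dA\qquad\text{on }A_e .
\end{equation}
The sets $B_e$ are disjoint, so integration proves the first claim.

For the second claim, a unit vector of $\cH_1$ has the form $\omega_a+\imi\omega_b$ with $\|\omega_a\|,\|\omega_b\|\le1$. It is therefore enough to bound $\omega_a$ when $\|\omega_a\|\le1$. Write $\star\alpha_a=dU$ on $S^\circ$. The harmonic function $U$ is smooth up to the boundary of the cut surface. By Lemma~\ref{lem:fourier} and Cauchy--Schwarz, its total absolute flux through the cores satisfies
\[
F:=\int_{\partial S^\circ}|\star dU|\lesssim\sum_e\bigl(|a_e|+\|\omega_a|_{B_e}\|\,\ee^{-\pi\ell_e}\bigr)\lesssim\sqrt q .
\]
Let $t_1$ and $t_2$ be the minimum and the maximum of $U$ on $\{|z|\le1/2\}$. Let $T$ be the truncation of $U-t_1$ to the range $[0,t_2-t_1]$. By Green's formula,
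\[
\cE(dT)=\int_{S^\circ}dT\wedge\star dU\le(t_2-t_1)F.
\]
By the maximum principle, $T$ takes both values $0$ and $t_2-t_1$ on every circle $|z|=\rho$ with $1/2<\rho<1$. Integrating the squared angular derivative over these circles gives $\cE(dT)\gtrsim(t_2-t_1)^2$. Thus $t_2-t_1\lesssim\sqrt q$. The gradient estimate for harmonic functions gives $|dU|\lesssim\sqrt q\,|dz|$ at the center, which is the second claim.

Every point of $B_e$ is the center of a flat disc of radius $1/2$ in $S^\circ$. Hence $\mu_{\cH_1}(B_e)\lesssim q$, and \eqref{eq:IIcyl} gives the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cyl}}
Put
\[
\Delta=\sum_e|\mu^Q(e)-\mu_\pi(e)|,\qquad D=\Bigl\|\mu_{\cH_1}-\sum_e\frac{\mu_\pi(e)}{\ell_e}\,dA|_{A_e}\Bigr\| .
\]
Since $\sum_e\mu_\pi(e)=h$, we have $\Delta\ge\delta(Q)$. Clearly $D\ge\mu_{\cH_1}(P)$. Proposition~\ref{prop:II} then gives $|D-\Delta|\lesssim\mu_{\cH_1}(P)\le\min\{D,\Delta\}$, so that $D\asymp\Delta$. With Proposition~\ref{prop:I}, we obtain the two-sided estimate
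\begin{equation}\label{eq:twosided}
\|\mu_S-\nu\|+\tau\ \asymp\ \Delta+\tau\ \ge\ \delta(Q).
\end{equation}
Since $W\ge\max\{1,q\}$, we have $\tau\le q\le\Phi(qW)$. Moreover,
\[
|\mu^Q(e)-\mu_\pi(e)|\le\bigl(\mu_G(e)-\mu^Q(e)\bigr)+|\mu_G(e)-\mu_\pi(e)| .
\]
The first term and its sum over $e$ are bounded by Lemma~\ref{lem:spectral}, which applies by Lemma~\ref{lem:resistance} and \eqref{eq:Q}. The second term and its sum are bounded by Theorem~\ref{thm:trop}. The bounds on the sums give the total variation estimate. The bounds on single edges, together with Propositions~\ref{prop:I} and~\ref{prop:II}, give the pointwise estimates. \qed

\section{Proof of the main theorem}\label{sec:proof}

It remains to apply Theorem~\ref{thm:cyl} to hyperbolic collars and to plumbing cylinders.

\subsection{Hyperbolic collars}
Let $S$ be the disjoint union of the Riemann surface components of a hybrid curve $Y$ of genus $g$. Its hyperbolic area measure $m_\hyp$ has mass $4\pi(g-1)$.

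We use the collar theorem \cite[Chapter~4]{Bus} in the following form. Closed geodesics of length at most $1/2$ are powers of short geodesics. The short geodesics are disjoint, and together with the intervals of $Y$ they number at most $3g-3$. Their collars of half-width $\operatorname{arcsinh}(1/\sinh(l_\gamma/2))$ and the cusp regions $\{y>1/2\}/\Z$ are embedded and pairwise disjoint.

Let $\gamma$ be short, and write $l=l_\gamma$. Its annular cover is
\[
\R/\Z\times\bigl(-\tfrac32,\ell_\gamma+\tfrac32\bigr)\qquad\text{with the metric}\qquad\frac{l\,|dw|}{\sin\bigl(l(y+\frac32)\bigr)} .
\]
The collar has modulus $(\pi-2\arctan\sinh(l/2))/l>\ell_\gamma+2$. So it contains $A_\gamma$ together with its buffers. Also $\ell_\gamma\ge2\pi-3>2$, so Section~\ref{sec:cyl} applies to any set $E$ of short geodesics. The formula for the metric gives
\begin{equation}\label{eq:hyp}
\ee^{-2\pi d}\,dA\lesssim(d+\tfrac32)^{-2}\,dA\le m_\hyp\qquad\text{on }A_\gamma .
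\end{equation}

\begin{lem}\label{lem:hyp}
\emph{(a)} Every point outside the cylinders $A_\gamma$, other than a puncture, is the center of a coordinate disc with $|dz|^2\lesssim m_\hyp$ at that point.

\emph{(b)} There is an admissible $W\lesssim g+\sum_f\ell_f$, where $f$ runs over the short geodesics not in $E$.
\end{lem}

\begin{proof}
In the annular cover, a point with $y\notin(0,\ell_\gamma)$ is at a distance $\rho$ from $\gamma$ with $\cosh\rho\ge2/(3l)$. In particular $\rho>1/4$. A non-contractible loop through this point has a length $\lambda$ with $\sinh(\lambda/2)\ge\sinh(l/2)\cosh\rho\ge1/3$, so $\lambda>1/2$. Consequently:
\begin{itemize}
\item[$(*)$] a loop of length less than $1/2$ which is neither contractible nor peripheral lies in the interior of some $A_\gamma$.
\end{itemize}

(a) If the injectivity radius at the point is at least $1/4$, take the hyperbolic disc of radius $1/4$. It misses all short geodesics. Otherwise, by $(*)$, a peripheral loop of length less than $1/2$ passes through the point. The point then lies in a cusp region, at height $y>1$. That region together with its puncture is a disc with coordinate $\zeta=\ee^{\pi+2\pi\imi w}$. At our point, $|\zeta|\le\ee^{-\pi}$ and $|d\zeta|\lesssim|dw|/y$. It remains to recenter by a M\"obius transformation.

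(b) Give $P$ the conformal metric with area measure $4m_\hyp+\sum_f dA|_{A_f}$, and consider a Jordan curve in the interior of $P$. If it meets a puncture, its length is infinite. If it is contractible or peripheral in the punctured surface, it bounds a disc in $S$ with at most one puncture. This disc contains no closed geodesic, so it misses the $A_e$ for $e\in E$ and lies in $P$. In the remaining case, $(*)$ shows that the curve has hyperbolic length at least $1/2$ or winds around some $A_f$ with $f\notin E$. Either way, its length in the new metric is at least one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:mainproof}
We treat the intervals of $Y$ and the surface $S$ separately.

Consider a layer of $Y$ with $n_i$ edges, its graded minor, and the chosen ordered partition of this layer. Deletions and contractions commute. So the graded minors of this layered graph have the same Foster coefficients as the corresponding graded minors of $X$. By Theorem~\ref{thm:trop}, the masses of $\mu_Y$ and $\nu$ on each interval differ by at most $6g\eps$. The sum of these differences over all intervals is
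\[
\lesssim\sum_i\Phi(4n_i^2\eps)\le\Phi(36g^2\eps).
\]

On $S$ there is nothing to prove if $E$ is empty. Otherwise, the parts of $E$ come last in the layering of $X$, so all the old edges are deleted in their graded minors. Hence $\nu|_S$ is the measure of Section~\ref{sec:cyl}. By Lemma~\ref{lem:hyp}(b) and Definition~\ref{def:pinching}, for $e\in E$ and short $f\notin E$,
\[
W\lesssim g\eps\,\ell_e,\qquad q\le3g\eps,\qquad q\,\ell_f\le3g\eps .
\]
The first inequality gives $qW\lesssim g^2\eps$. Theorems~\ref{thm:cyl} and~\ref{thm:trop} now yield \eqref{eq:mainTV}.

Next we check that $|\mu_S-\nu|\lesssim g\eps\,m$, using the pointwise part of Theorem~\ref{thm:cyl}. Outside the cylinders $A_\gamma$, this follows from Lemma~\ref{lem:hyp}(a). On $A_f$ with $f\notin E$, flat discs of radius $1/2$ give the bound $q\,dA\lesssim g\eps\,dA/\ell_f$. On $A_e$ with $e\in E$, it follows from the last estimate of Theorem~\ref{thm:cyl} and \eqref{eq:hyp}.

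Finally, $\mu_Y\lesssim m$ and $\nu\lesssim m$. Indeed, Foster coefficients are at most one, and a holomorphic form of norm one on $S$ or on $\widehat S$ satisfies $|\omega|^2\lesssim m$ on $S^\circ$. Outside the cylinders, this last bound follows from Lemma~\ref{lem:hyp}(a) and the mean value inequality. On the cylinders, it follows from Lemma~\ref{lem:fourier} and \eqref{eq:hyp}. This proves \eqref{eq:mainpt}. \qed

\subsection{The upper bound in Theorem~\ref{thm:all}}
For $k\ge1$, with $\gamma$ running over the short geodesics, put
\[
\xi_k=\sum_{\ell_\gamma>2^k}\frac{2^k}{\ell_\gamma},\qquad\zeta_k=2^{-k}\Bigl(g+\sum_{\ell_\gamma\le2^k}\ell_\gamma\Bigr).
\]
Summing geometric series gives $\sum_k(\xi_k+\zeta_k)\le13g$. Let $n=\lfloor\log_2\Lambda\rfloor$. For some $k_0\in\{1,\dots,n\}$, the sum over the progression $k=k_0,k_0+n,k_0+2n,\dots$ is at most $13g/n$.

Take as layers the non-empty sets $\{\gamma:2^k<\ell_\gamma\le2^{k+n}\}$, for $k$ in this progression, ordered by decreasing $k$. The conditions on the $\ell_\gamma$ hold. If $\pi_j$ corresponds to $k$, then $q_jL_j\le\xi_k\zeta_k$. If it is the last layer, then also $qW\lesssim\xi_k\zeta_k$, by Lemma~\ref{lem:hyp}(b). Since $\Phi(\xi\zeta)\le(\xi+\zeta)/2$, Theorem~\ref{thm:cyl} gives $\|\mu_S-\nu\|\lesssim g/n\lesssim g/\log\Lambda$. \qed

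\subsection{Proof of Corollary~\ref{cor:chart}}
Let $s,t\in B$ be the points under $\bs,\bt$. It suffices to consider a sequence $\bs\to\bt$ in one stratum. The layering of $\bt$ is then obtained by refining the layers of $\bs$ and appending an ordered partition of the set $E$ of nodes which are smoothed at $s$.

Near a node $e$, the versal family has coordinates with $z_u^ez_v^e=z_e$. Fix a small $\rho>0$. For $e\in E$, the plumbing cylinder is $A_e=\{|z^e_u|,|z^e_v|\le\rho\}$, with $\ell_e=\frac1{2\pi}\log(\rho^2/|z_e(s)|)$. It has buffers if $\rho$ is small enough. By the description of convergence in \cite[Proposition~3.3]{AN}, $\eps(\bs)\to0$, and the lengths, normalized on each layer of $\bt$, converge to those of $\bt$.

The capped surfaces $\widehat S_s$ form a smooth proper family near $t$, whose fiber at $t$ is the normalization of the stable curve. Ehresmann's theorem gives diffeomorphisms $\phi_s\colon\widehat S_t\to\widehat S_s$ depending smoothly on $s$, with $\phi_t$ the identity. We take them to be the identity in the coordinates $z^e_u,z_v^e$ on the discs of radius $\rho$. Their dilatations tend to one.

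A smooth family of conformal metrics on the compact bordered surfaces $P_s$ has bounded area, and its non-contractible loops have length bounded below. So there is an admissible $W$ independent of $s$. Theorems~\ref{thm:trop} and~\ref{thm:cyl}, applied as in Section~\ref{ss:mainproof}, give $\|\mu_\bs-\nu_\bs\|=O(\eps(\bs))$.

The topology of $\mathcal S^\hyb$ \cite[Proposition~4.1 and Appendix~A]{AN} has the following properties. If $p$ is not a node, then $\phi_s(p)$ eventually lies in the fiber over $\bs$, and it converges to $p$. Points at a fixed relative height in $(0,1)$ on the cylinder or interval of $e$ converge to the point at that relative height on the interval over $\bt$. Every sequence of points in the fibers over our sequence $\bs$ has a convergent subsequence.

Let $f$ be continuous on $\mathcal S^\hyb$. By the last property, it is uniformly bounded on these fibers. By Proposition~\ref{prop:stratum}, $\phi_s^*\mu_{\widehat S_s}\to\mu_{\widehat S_t}$ in total variation, and the edge masses converge as well. Dominated convergence gives $\int f\,d\nu_\bs\to\int f\,d\mu_\bt$. Hence also $\int f\,d\mu_\bs\to\int f\,d\mu_\bt$. \qed

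\section{Optimality}\label{sec:sharp}

This section proves Theorem~\ref{thm:sharp} and the optimality in Theorem~\ref{thm:all}. All our examples have a pants decomposition by short geodesics, so they have no other short geodesics. The lengths of the decomposing curves can be prescribed freely.

In the first two examples, the unpinched curves have length $1/2$, hence modulus $\ell_0=2\pi-3>1$. The pinched curves have modulus $L=\ell_0/\eps$ and form one layer. These pinchings are $\eps$-separated.

\subsection{Total variation}\label{ss:ladder}
Take a sphere with $g+1$ holes, labeled $0,\dots,g$. Cut it into pants by $g-2$ curves, the $i$-th of which separates the holes $0,\dots,i$ from the others. Let $S$ be the double, and pinch the $g+1$ boundary curves.

Here $Z=\{a\in\R^{g+1}:\sum a_i=0\}$. The partial sums $x_i=a_0+\dots+a_i$, for $0\le i<g$, are coordinates on $Z$. With $x_{-1}=x_g=0$,
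\[
M(a)=L\sum_{i=0}^g(x_i-x_{i-1})^2 .
\]
By Stokes' formula, $\alpha_a$ has integral $\pm x_i$ over the $i$-th cutting curve. Also $x_0=a_0$ and $x_{g-1}=-a_g$. Counting the energy in the buffers and in the unpinched cylinders gives $Q(a)\ge\sum_{i=0}^{g-1}x_i^2$.

The eigenvalues of $\sum(x_i-x_{i-1})^2$ relative to $\sum x_i^2$ are $4\sin^2\frac{\pi k}{2g+2}\le\pi^2k^2/g^2$, for $1\le k\le g$. Put $\kappa=g^2/(\pi^2L)\le g^2$. Then $\lambda_k\ge\kappa/k^2$, and
\[
\delta(Q)\ge\frac12\sum_{k=1}^g\min\Bigl\{1,\frac\kappa{k^2}\Bigr\}\ge\frac14\Phi(\kappa)\gtrsim\Phi(g^2\eps).
\]
We have $\Phi(g^2\eps)\ge g\eps$, whereas $\tau=(g+1)\ee^{-\pi L}$. For $\eps$ below an absolute constant, \eqref{eq:twosided} therefore gives $\|\mu_S-\nu\|\gtrsim\Phi(g^2\eps)$.

\subsection{Uniform norm}
Glue $g-1$ tori with two holes in a cycle, and cut each torus into two pants. The $g-1$ gluing curves are homologous. Pinch one of them, and call it $e$.

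The graph $G$ is a loop, so $\mu_\pi(e)=1$. The energy in the buffers and in the other $g-2$ gluing cylinders gives $Q(a)\ge g\,a^2$. Hence
\[
1-\mu^Q(e)\ge\frac g{L+g}\gtrsim\min\{1,g\eps\}.
\]
Within flat distance one of the core, we have $m\asymp dA/L$. There, Propositions~\ref{prop:I} and~\ref{prop:II} give
\[
\nu-\mu_S=\bigl(1-\mu^Q(e)+O(\ee^{-\pi L})\bigr)\frac{dA}L .
\]
For $\eps$ below an absolute constant, this is $\gtrsim\min\{1,g\eps\}\,m$. Theorem~\ref{thm:sharp} is proved. \qed

\subsection{The lower bound in Theorem~\ref{thm:all}}
Let $g=\lfloor\log_2\Lambda\rfloor+1$, and use the pants decomposition of Section~\ref{ss:ladder}. Give the modulus $2^iL$ to the $i$-th boundary curve and to both copies of the $i$-th cutting curve, where now $L>\Lambda$ is large. A layered pinching as in the theorem must pinch all $3g-3$ curves. Since $2^g>\Lambda$, it has at least two layers.

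The dual graph $G$ is a trivalent ladder. It is covered by a chain of $g$ cycles with at most four edges each, and consecutive cycles share an edge. Adjacent edges have comparable lengths. Put $E'=\pi_1$ and $E''=E\smallsetminus\pi_1$. Some cycle $z$ of the chain meets both sets, so it has a vertex $v$ where it passes from $E'$ to $E''$.

Let $a=z|_{E'}$, a cycle of $G/E''$. Every extension of $a$ to a cycle of $G$ carries a net unit flow through the one or two edges of $E''$ at $v$. In the notation of Section~\ref{ss:two}, this gives $R(a)\gtrsim M(a)$. By \eqref{eq:two} and \eqref{eq:defect},
\[
\sum_{e\in\pi_1}\bigl(\mu_\pi(e)-\mu_G(e)\bigr)=\delta(R)\gtrsim1 .
\]
Let $\nu_0$ be the transplant for the layering with a single layer. We have just shown that $\|\nu-\nu_0\|\gtrsim1$. By Theorem~\ref{thm:cyl} and Lemma~\ref{lem:hyp}(b), $\|\mu_S-\nu_0\|\to0$ as $L\to\infty$. For large $L$, every allowed pinching thus satisfies $\|\mu_S-\nu\|\gtrsim1\gtrsim g/\log\Lambda$. \qed

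\begin{remark}
In fixed genus, the linear rate is not special to these examples. Consider any family of stable curves over a disc with parameter $t$, smooth for $t\ne0$, whose central dual graph is not a tree. Pinch the plumbing cylinders with a single layer. All the $\ell_e$ are of order $|\log|t||$, and $\tau=O(|t|^{1/2})$. By \eqref{eq:Q}, $\delta(Q)\ge2/(2+\max_e\ell_e)$. Theorem~\ref{thm:cyl} and \eqref{eq:twosided} then show that $\|\mu_t-\nu_t\|$ is of order exactly $1/|\log|t||$.
\end{remark}

\begin{thebibliography}{BMMS18}

\bibitem[AN22]{AN2} O.~Amini and N.~Nicolussi, \emph{Moduli of hybrid curves II: Tropical and hybrid Laplacians}, arXiv:2203.12785.

\bibitem[AN25]{AN} O.~Amini and N.~Nicolussi, \emph{Moduli of hybrid curves I: Variations of canonical measures}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{58} (2025), 511--588; arXiv:2007.07130.

\bibitem[BMMS18]{BMMS} P.~Buser, E.~Makover, B.~Muetzel and R.~Silhol, \emph{Energy distribution of harmonic 1-forms and Jacobians of Riemann surfaces with a short closed geodesic}, arXiv:1810.05259.

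\bibitem[Bus92]{Bus} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem[dJ19]{dJ} R.~de Jong, \emph{Faltings delta-invariant and semistable degeneration}, J. Differential Geom. \textbf{111} (2019), 241--301.

\bibitem[Fay73]{Fay} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Mathematics 352, Springer, 1973.

\bibitem[GLN24]{GLN} R.~Gross, G.~Lachman and A.~Nachmias, \emph{A sharp lower bound on the small eigenvalues of surfaces}, arXiv:2407.21780.

\bibitem[HN20]{HN} X.~Hu and C.~Norton, \emph{General variational formula for Abelian differentials}, Int. Math. Res. Not. IMRN (2020), 3540--3581.

\bibitem[LOG18]{LOG} R.~Lyons and S.~Oveis Gharan, \emph{Sharp bounds on random walk eigenvalues via spectral embedding}, Int. Math. Res. Not. IMRN (2018); arXiv:1211.0589.

\bibitem[LP16]{LP} R.~Lyons and Y.~Peres, \emph{Probability on trees and networks}, Cambridge University Press, 2016.

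\bibitem[Shi20]{Shi} S.~Shivaprasad, \emph{Convergence of Bergman measures towards the Zhang measure}, arXiv:2005.05753.

\bibitem[Wen91]{Wen} R.~Wentworth, \emph{The asymptotics of the Arakelov--Green's function and Faltings' delta invariant}, Comm. Math. Phys. \textbf{137} (1991), 427--459.

\bibitem[Yam80]{Yam} A.~Yamada, \emph{Precise variational formulas for abelian differentials}, Kodai Math. J. \textbf{3} (1980), 114--143.

\bibitem[Zha93]{Zha} S.~Zhang, \emph{Admissible pairing on a curve}, Invent. Math. \textbf{112} (1993), 171--193.

\end{thebibliography}

\end{document}
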